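# Recurrent Crossing of the Phantom Divide Line in DGP-Inspired $F(R,\phi)$-Gravity: Global Dynamics and Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the cosmological solutions of a normal-branch DGP brane with a general $F(R,\phi)$ action cross the phantom divide line infinitely often. No ansatz is used, and the five-dimensional term is kept exactly. We construct an entropy that never decreases, and use it to prove convergence to de Sitter space from large initial data. We then classify the late-time sign of $1+w$ at every stable, nondegenerate de Sitter point. If $\phi$ mixes with the scalaron, almost every solution crosses infinitely often exactly when both squared masses exceed $9H^2/4$. If it does not mix, a nonlinear effect changes the threshold for $\phi$ to $27H^2/16$, under an explicit nondegeneracy condition. We apply these results to $F=(1-\xi\phi^2)(\alpha R+\beta|R|^n)$ with $1<n<2$.

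**Key Words**: Braneworld Cosmology, Modified Gravity, Phantom Divide, Lyapunov Function

**PACS**: 04.50.-h, 95.36.+x, 98.80.-k

## 1 Introduction

The expansion of the universe is accelerating, and recent data favour a dark energy whose equation of state parameter has passed through $w=-1$ [1]. A single canonical, minimally coupled scalar field cannot do this in general relativity. Non-minimal coupling to curvature makes it possible [2,3]. So does the normal branch of the DGP braneworld [4], where the extra dimension mimics a phantom [5] and brane quintessence produces a crossing [6]. Such braneworld models have recently been fitted numerically to the data [7].

Nozari and Pourghasemi [8] combined the two mechanisms in a brane action containing a general function $F(R,\phi)$, and reported parameter regions with acceleration and crossing. They inserted a power-law ansatz into equations without the five-dimensional term, and looked for instants at which those equations hold. A power law $a\propto t^\nu$ has constant $w=-1+2/(3\nu)$, so this leaves open which actual solutions cross.

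The strongest analytic results on this question that we know of are local. Bouhmadi-López [9] found the linear stability condition for de Sitter $f(R)$ branes, and de Sitter stability in four-dimensional $F(R,\phi)$ gravity was studied in [10]. Following the numerical work [11], Motohashi, Starobinsky and Yokoyama [12] linearized four-dimensional $f(R)$ gravity about de Sitter space. They found infinitely many crossings when the scalaron mass obeys $m^2>9H^2/4$. Global results in four dimensions use the monotonicity of the Einstein-frame Hubble rate [13]. That tool is lost on the brane, because a conformal transformation does not remove the bulk term.

Here we solve the nonlinear problem with both scalars present. Theorem 1 gives an exact second law and global convergence to de Sitter space, allowing for dust, radiation, negative spatial curvature and dark radiation. Theorem 2 gives a necessary and sufficient condition for almost every solution to cross at arbitrarily late times. It shows that the criterion of [12] fails for two fields: a light field that is invisible in linear theory can stop the crossings. Theorem 3 applies both results to the models of [8], supplemented by a brane tension. Throughout, subscripts $R$, $f$ and $\phi$ denote partial derivatives, a dot denotes $d/dt$, and $N=\ln a$.

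## 2 DGP-Inspired $F(R,\phi)$ Gravity

We take the action of [8], with the brane Planck mass absorbed into $F$:

$$
I=\frac{m_4^3}{2}\int d^5x\sqrt{-g}\,\Re+\int d^4x\sqrt{-q}\Big[\tfrac12F(R,\phi)-\tfrac12(\nabla\phi)^2-V(\phi)+L_m\Big]+I_{GH}. \tag{1}
$$

Here $I_{GH}$ is the Gibbons–Hawking term, the bulk is $Z_2$-symmetric, and we write $\mu=2m_4^3$. We assume that $F$ is strictly convex in $R$, and define

$$
f=F_R,\qquad U(f,\phi)=V+\tfrac12(fR-F). \tag{2}
$$

Then $U_f=R/2$ and $U_\phi=V_\phi-F_\phi/2$. Where $F_{RR}$ is finite and nonzero, $U_{ff}=1/(2F_{RR})$ and $U_{f\phi}=-F_{R\phi}/(2F_{RR})$. We work on an open set $\Omega$ of the $(f,\phi)$ plane on which $f>0$, $U>0$ and $U$ is $C^2$.

Consider an expanding FRW brane with curvature $k\le0$ in a vacuum bulk with mass parameter $C\ge0$. Put

$$
\kappa=-\frac{k}{a^2},\qquad \chi=\frac{C}{a^4},\qquad W=\sqrt{H^2-\kappa-\chi}.
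$$

The spatial extrinsic curvature of the brane is $\pm W\delta^i_j$, and the normal branch is the choice of sign made in (3) below. The brane carries dust and radiation, with $\rho=\rho_m+\rho_{\rm rad}$ and $p=\rho_{\rm rad}/3$. The time-time junction condition (compare [4,9,14]), the identity $R=2U_f$ and the scalar field equation are

$$
3f(H^2-\kappa)+3H\dot f+3\mu W=E,\qquad E\equiv\rho+\tfrac12\dot\phi^2+U, \tag{3}
$$

$$
\dot H=\tfrac13U_f-2H^2+\kappa, \tag{4}
$$

$$
\ddot\phi+3H\dot\phi+U_\phi=0. \tag{5}
$$

The four densities $\kappa,\rho_m,\rho_{\rm rad},\chi$ scale as $a^{-2},a^{-3},a^{-4},a^{-4}$. Differentiating (3) and using (4) and (5) gives the spatial junction condition

$$
2f(\dot H+\kappa)+\ddot f-H\dot f+\mu\frac{\dot W}{H}=-(\rho+p+\dot\phi^2). \tag{6}
$$

Equations (3)–(5) define a $C^1$ autonomous system for $Y=(f,H,\phi,\dot\phi)$ and whichever densities are present. Its phase space is the region $(f,\phi)\in\Omega$, $H>0$, $W>0$. "Almost every" refers to Lebesgue measure on this space.

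## 3 Cosmological Implications of the Model

### 3.1 A second law

Let $B=(H+W)/2$ and

$$
P=2fH+\dot f+\mu\ln B .
$$

Define $h>0$ as the unique solution of $2fh+\mu\ln h=P$, and set

$$
S=\frac{f}{h^2}+\frac{\mu}{3h^3}. \tag{7}
$$

When $\dot f=k=C=0$ we have $h=H$, and $8\pi^2S$ is the known sum of the brane and bulk horizon entropies [15]. When $\mu=k=0$, $S$ is the inverse square of the Einstein-frame Hubble rate. Replacing $H$ by $h$ is the step that makes $S$ monotone in general.

From $W\dot W=H(\dot H+\kappa+2\chi)$ we obtain

$$
\frac{d}{dt}\ln B=\frac{\dot W}{H}-\frac{\kappa+2\chi}{H+W}.
$$

Equation (6) then gives

$$
\dot P=3H\dot f-(\rho+p+\dot\phi^2)-2f\kappa-\mu\frac{\kappa+2\chi}{H+W}.
$$

Since $(2f+\mu/h)\dot h=\dot P-2h\dot f$, we have $h^3\dot S=3h\dot f-\dot P$. The definition of $h$ says that $\dot f=2f(h-H)+\mu\ln(h/B)$. Therefore

$$
h^3\dot S=\rho+p+\dot\phi^2+2f\kappa+6f(h-H)^2+\mu\Big[3(h-H)\ln\frac hB+\frac{\kappa+2\chi}{H+W}\Big].
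$$

The product $(h-H)\ln(h/B)$ is negative only when $B<h<H$. In that range, using $H-B=(H-W)/2\le B$,

$$
(H-h)\ln\frac hB\le\frac{(H-h)(h-B)}{B}\le\frac{(H-B)^2}{4B}\le\frac{H-W}{8}.
$$

Also $(\kappa+2\chi)/(H+W)\ge H-W$. Hence

$$
h^3\dot S\ \ge\ \rho+p+\dot\phi^2+2f\kappa+6f(h-H)^2+\tfrac58\mu(H-W)\ \ge\ 0. \tag{8}
$$

### 3.2 Accelerated expansion

Let $H_s(f,\phi)$ be the positive root of $3fH_s^2+3\mu H_s=U$, and define

$$
\Sigma(f,\phi)=\frac{f}{H_s^2}+\frac{\mu}{3H_s^3}.
$$

We first show that $S\le\Sigma$. Eliminating $\dot f$ by (3) gives

$$
P=fH+\frac{E+3f\kappa}{3H}+\mu\Big(\ln B-\frac WH\Big).
$$

The function $\ln\frac{1+x}{2}-x$ decreases on $[0,1]$ and equals $-1$ at $x=1$. Taking $x=W/H$, we find

$$
P\ \ge\ fH+\frac{E}{3H}+\mu(\ln H-1). \tag{9}
$$

Replace $E$ by $U\le E$ and minimize the right side over $H$. The minimum is at $H=H_s$ and equals $2fH_s+\mu\ln H_s$. Thus $h\ge H_s$, and so

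$$
S(t_0)\le S(t)\le\Sigma\big(f(t),\phi(t)\big)\qquad(t\ge t_0). \tag{10}
$$

The fields therefore never leave the connected component of $\{\Sigma\ge S(t_0)\}$ in which they start.

Implicit differentiation gives $3H_s^4\,d\Sigma=6H_s^2\,df-dU$. The critical points of $\Sigma$ are thus the *de Sitter points* of the system:

$$
U_\phi=0,\qquad U_f=6H^2,\qquad U=3fH^2+3\mu H. \tag{11}
$$

Now suppose that $(f,\phi)$ stays in a compact set $K\subset\Omega$. The inequality $S\ge S(t_0)$ bounds $h$, and hence $P$, from above. In (9), $f$ and $E$ have positive lower bounds. It follows that $0<H_-\le H\le H_+$, with constants depending only on $K$ and $S(t_0)$, and that $E$ is bounded. All variables are then bounded, so the solution can end only if $W\to0$. Since $\kappa+\chi$ is non-increasing, this cannot happen if $\kappa+\chi<H_-^2$ initially.

If the solution does not end, the densities tend to zero and the orbit is precompact. Its limit set is connected and invariant, and $S$ is constant on it. There (8) forces $\dot\phi=0$ and $h=H$, hence $\dot f=0$. Equation (3) makes $H$ constant, and (4) and (5) give (11). We have proved the following.

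**Theorem 1.** *The entropy (7) is non-decreasing along every solution. Suppose that $(f,\phi)$ stays in a compact subset of $\Omega$, which is automatic if its initial component of $\{\Sigma\ge S(t_0)\}$ is compact. Then either $W$ reaches zero in finite time, or the solution exists for all $t\ge t_0$ and approaches the set of de Sitter points. The first alternative is impossible when $k=C=0$. If the de Sitter points are isolated, the second alternative gives convergence to one of them, and the expansion eventually accelerates.*

To decide which points attract, we linearize about (11) with the densities set to zero. With $D=2f+\mu/H$,

$$
\delta\dot f=H\,\delta f-D\,\delta H,\qquad 
\delta\dot H=\tfrac13\big(U_{ff}\,\delta f+U_{f\phi}\,\delta\phi\big)-4H\,\delta H. \tag{12}
$$

Eliminating $\delta H$ and using (5), the vector $X=(\sqrt{3/D}\,\delta f,\ \delta\phi)$ obeys

$$
\frac{d^2X}{dN^2}+3\frac{dX}{dN}+\Theta X=0,\qquad
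\Theta=\frac1{H^2}\begin{pmatrix}\frac D3U_{ff}-4H^2&\sqrt{\frac D3}\,U_{f\phi}\\[4pt] \sqrt{\frac D3}\,U_{f\phi}&U_{\phi\phi}\end{pmatrix}. \tag{13}
$$

Without $\phi$, the first diagonal entry reproduces the mass found in [9].

Let $\theta_1\le\theta_2$ be the eigenvalues of $\Theta$, which are the squared masses in Hubble units. With $N$ as time, the eigenvalues $s$ of the full linearized system are the roots of $s^2+3s+\theta_{1,2}=0$, together with $-2$, $-3$ or $-4$ for each density. If $\det\Theta\ne0$ and $\theta_1<0$, the point is a hyperbolic saddle and attracts only a set of measure zero. The nondegenerate attractors are therefore the points with $\theta_1>0$.

## 4 Dynamics of the Equation of State Parameter

Two definitions of $w$ are in use. The first, which corresponds to that of [8], is $w=-1-2\dot H/(3H^2)$. The second sets $3M^2(H^2-\kappa)=\rho+\rho_{DE}$ for a constant $M$, so that

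$$
(1+w)\rho_{DE}=-2M^2(\dot H+\kappa)-\rho-p .
$$

Near a de Sitter point $\rho_{DE}>0$. With either definition, $1+w$ then has the sign of

$$
\Xi=-\dot H+\text{(a linear combination of the densities)}.
$$

The extra term is $O(e^{-2N})$, and the results below hold for both definitions. We call the crossing *recurrent* if $\Xi$ changes sign at arbitrarily late times. Otherwise we say that it *terminates*.

### 4.1 The general criterion

Fix a de Sitter point with $\theta_1>0$, near which $U$ is analytic. From now on, $H$ in coefficients means its value at this point. By (12), a linear mode proportional to $e^{sN}$ has

$$
\delta H=\frac{H(1-s)}{D}\,\delta f,\qquad \delta\dot H=Hs\,\delta H. \tag{14}
$$

A mode therefore contributes to $\Xi$ at linear order exactly when $\delta f\neq0$. We call such a mode *active*. At least one mode is active, since the eigenvectors of $\Theta$ span the plane.

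An inactive mode can still contribute at higher order. This matters when $\theta_1\le9/4<\theta_2$. In that range put

$$
\gamma=\tfrac32-\sqrt{\tfrac94-\theta_1}\ \in\ (0,\tfrac32].
$$

Insert the series $\delta Y=\sum_\ell Y_\ell\,e^{-\ell\gamma N}$ into the flat vacuum equations. Here $Y_1$ is an eigenvector, with eigenvalue $-\gamma$, of their linearization $L$. For $2\le\ell\le3/(2\gamma)$ one obtains

$$
(-\ell\gamma-L)Y_\ell=\text{a polynomial in }Y_1,\dots,Y_{\ell-1}.
$$

This determines $Y_\ell$ uniquely, because the only real eigenvalues of $L$ are $-\gamma$ and $\gamma-3$. Let $H_\ell$ be the $H$-component of $Y_\ell$. Define $j$ as the smallest $\ell\le3/(2\gamma)$ with $H_\ell\ne0$, and put $j=\infty$ if there is none. Thus $j$ is found by a finite calculation, and $j=1$ exactly when the light mode is active.

We use the Poincaré–Dulac theorem [16]. It states that if all eigenvalues $s_1,\dots,s_d$ at an equilibrium of an analytic vector field have negative real part, then there are local analytic coordinates $y_1,\dots,y_d$ with two properties:

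- The linear part of the field is in Jordan form.
- The only nonlinear terms in the equation for $y_l$ are the finitely many monomials $y^m$ with $m\cdot s=s_l$.

Coordinates belonging to real eigenvalues can be taken real, and the others come in conjugate pairs. Solving in order of decreasing $\mathrm{Re}\,s_l$ shows that each $y_l$ is $e^{s_lN}$ times a polynomial in $N$. By (4), $\Xi$ is a convergent power series in $y$ without constant term.

The zero set of a nonzero analytic function has measure zero, and so does the union of its preimages under the flow at integer values of $N$. A condition such as $y_l\neq0$ therefore holds for almost every solution that converges to the point. There are four cases.

**Case A: $\theta_2\le9/4$.** All eigenvalues are real. Collecting equal exponents gives $\Xi=\sum_r Q_r(N)e^{-rN}$, with polynomials $Q_r$ and a discrete set of rates $r>0$. The series converges absolutely for large $N$. Either all $Q_r$ vanish and $\Xi$ is eventually zero, or the first nonzero term dominates by Taylor's theorem. In both situations the crossing terminates.

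**Case B: $\theta_1>9/4$.** The slowest eigenvalues are $-\frac32\pm i\omega_{1,2}$, where $\omega_{1,2}=\sqrt{\theta_{1,2}-9/4}$. Their coordinates obey linear equations, since any sum of two or more eigenvalues has real part at most $-3$. For some $\delta>0$,

$$
\Xi=e^{-3N/2}\,T(N)+O\big(e^{-(3/2+\delta)N}\big),\qquad T=\mathrm{Re}\big(b_1c_1e^{i\omega_1N}+b_2c_2e^{i\omega_2N}\big). \tag{15}
$$

Here $c_1,c_2$ are the amplitudes of the two coordinates, and $b_l\ne0$ exactly when mode $l$ is active. Hence $T\not\equiv0$ for almost every solution.

Over long intervals, uniformly in their position, the mean of $T$ tends to zero and the mean of $T^2$ tends to a positive number. Since $T$ is bounded, there is $\epsilon>0$ such that $T$ rises above $\epsilon$ and falls below $-\epsilon$ in every sufficiently long interval. The crossing is therefore recurrent, with bounded gaps.

**Case C: $\theta_1<9/4<\theta_2$.** The coordinate for $-\gamma$ obeys a linear equation, because it is the slowest. So do the coordinates for $-\frac32\pm i\omega_2$: a resonant monomial would need one non-real eigenvalue, which already has real part $-\frac32$, and at least one more. All other eigenvalues lie below $-\frac32$. Thus

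$$
\Xi=\sum_{\ell\le3/(2\gamma)}d_\ell\,c_1^\ell\,e^{-\ell\gamma N}+e^{-3N/2}\,\mathrm{Re}\big(b_2c_2e^{i\omega_2N}\big)+O\big(e^{-(3/2+\delta)N}\big), \tag{16}
$$

with $c_1$ real. Expansions of the same form hold for $Y$ and $dY/dN$. Inserting them in the field equations with $c_2=0$ gives the recursion for $Y_\ell$. Hence $d_\ell=0$ for $\ell<j$, and $d_j=j\gamma HH_j$ when $j$ is finite. Three possibilities remain.

- If $j\gamma<3/2$, the term $d_jc_1^je^{-j\gamma N}$ dominates whenever $c_1\ne0$, and the crossing terminates.
- If $j=\infty$, the light mode is inactive, so $b_2\ne0$. The crossing is recurrent whenever $c_2\neq0$.
- If $j\gamma=3/2$, then $j\geq2$ and again $b_2\ne0$. The crossing is recurrent for $|b_2c_2|>|d_jc_1^j|$ and terminates for $|b_2c_2|<|d_jc_1^j|$. Both conditions hold on nonempty open sets.

**Case D: $\theta_1=9/4<\theta_2$.** The slowest coordinates again obey linear equations, and the light mode has the form $(c_0+c_1N)e^{-3N/2}$. If it is active, so that $j=1$, then $\Xi=e^{-3N/2}\big(bc_1N+O(1)\big)$ with $b\neq0$. The crossing terminates whenever $c_1\ne0$. If it is inactive, so that $j=\infty$, then (15) holds with $b_1=0$ and $b_2\ne0$.

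These cases are exhaustive, and they prove our main result.

**Theorem 2.** *Consider the solutions that converge to a de Sitter point with $\theta_1>0$, near which $U$ is analytic. The crossing is recurrent for almost every such solution if and only if*

$$
\theta_1>\tfrac94,\qquad\text{or}\qquad \theta_1\le\tfrac94<\theta_2\ \text{ and }\ j=\infty .
$$

*The gaps between crossings are then bounded. In every other case the crossing terminates for almost every solution, with one exception. If $\theta_2>9/4$, $2\le j<\infty$ and $j\gamma=3/2$, then each behaviour occurs on an open set.*

In terms of the mass, $j\gamma=3/2$ means $\theta_1=9(2j-1)/(4j^2)$. The possible thresholds are therefore $\frac94,\frac{27}{16},\frac54,\dots$, according to the order at which the light field first affects $H$. We now make the first two explicit.

If $F_{R\phi}\ne0$, the matrix $\Theta$ is not diagonal and both modes are active. If $F_{R\phi}=0$, its eigenvalues are

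$$
\theta_R=\frac{2F_R+\mu/H}{6H^2F_{RR}}-4,\qquad \theta_\phi=\frac{V_{\phi\phi}-F_{\phi\phi}/2}{H^2}, \tag{17}
$$

and only the scalaron is active. For $\theta_R\le9/4$ we are then in Case A or have $j=1$. For $\theta_R>9/4$ and $\theta_\phi>27/16$, we are in Case B or have $\gamma>3/4$ and $j=\infty$.

It remains to compute $H_2$ when $\theta_R>9/4$ and $\theta_\phi\le27/16$. Take $\delta\phi=e^{-\gamma N}$ at first order. Since $U_{\phi\phi}=\gamma(3-\gamma)H^2$, the energy of $\phi$ at second order is

$$
\tfrac12\dot\phi^2+\tfrac12U_{\phi\phi}\,\delta\phi^2=\tfrac32\gamma H^2e^{-2\gamma N}.
$$

Let $f_2$ be the $f$-component of $Y_2$. At order $e^{-2\gamma N}$, equations (3) and (4) become

$$
-(1+2\gamma)Hf_2+DH_2=\tfrac12\gamma H,\qquad -\tfrac13U_{ff}f_2+(4-2\gamma)HH_2=\tfrac16U_{f\phi\phi}.
$$

Differentiating $F_R(R(f,\phi),\phi)=f$ twice in $\phi$ gives $U_{f\phi\phi}=-F_{R\phi\phi}U_{ff}$ at this point. The solution is

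$$
H_2=\frac{\Delta}{12HF_{RR}\,(\theta_R-6\gamma+4\gamma^2)},\qquad \Delta\equiv\gamma+(1+2\gamma)F_{R\phi\phi}. \tag{18}
$$

The denominator is positive, so $j=2$ exactly when $\Delta\ne0$.

**Corollary.** *Under the hypotheses of Theorem 2:*

1. *If $F_{R\phi}\neq0$, the crossing is recurrent for almost every solution if and only if $\theta_1>9/4$.*
2. *If $F_{R\phi}=0$, assume that $\Delta\ne0$ in the range $\theta_\phi\le27/16$. Then the crossing is recurrent for almost every solution if and only if*

$$
\theta_R>\tfrac94\qquad\text{and}\qquad\theta_\phi>\tfrac{27}{16}. \tag{19}
$$

For $\mu=0$, the first inequality in (19) is the condition of [12]. The second cannot be seen in linear theory. It arises because $\phi^2\propto a^{-2\gamma}$ competes with scalaron oscillations of amplitude $a^{-3/2}$.

When $\theta_R>9/4$ and $\theta_\phi<27/16$, the final sign of $1+w$ is that of $\Delta$ for almost every solution. If $\Delta<0$, such a solution ends in a permanent phantom phase. So if it ever has $\dot H<0$, it must still cross at least once.

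### 4.2 The $R^n$ models

Consider now

$$
F=A(\phi)\,g(R),\qquad A=1-\xi\phi^2,\qquad g=\alpha R+\beta|R|^n,\qquad V=\sigma+\lambda\phi^\eta . \tag{20}
$$

We take $\alpha\ge0$, $\beta,\sigma,\lambda>0$, $1<n<2$ and $\eta\geq2$ even. We also take $\xi\ge0$, with $\xi>0$ if $\eta>2$. The two functions $F$ of [8] correspond to $\alpha=0$ and to $\beta=\alpha(n-1)\zeta^{2-2n}$. The range of $n$ contains the window $1.37\le n<2$ singled out there.

On $\Omega=\{f>0,\ A>0\}$, equation (2) gives

$$
U=V+u\,A^{1-q}\,|f-\alpha A|^q,\qquad q=\frac n{n-1}>2,\qquad u=\frac{(n-1)\beta}{2(n\beta)^q}. \tag{21}
$$

This function is $C^2$, and it is analytic wherever $R\ne0$.

At a de Sitter point $R=12H^2>0$, so the condition $U_\phi=\lambda\eta\phi^{\eta-1}+\xi\phi\,g=0$ forces $\phi=0$. The last equation of (11) becomes

$$
\sigma=3\mu H+3\alpha H^2+\tfrac14(2-n)\beta(12H^2)^n. \tag{22}
$$

It has exactly one positive root. It has none if $\sigma=0$, which is why the tension is needed. At this point $F_{R\phi}=0$, and (17) gives two positive numbers:

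$$
\theta_R=\frac{4(2-n)}{n-1}+\frac{4\alpha+2\mu/H}{n(n-1)\beta R^{n-1}},\qquad
\theta_\phi=\frac{V_{\phi\phi}(0)}{H^2}+12\xi\big(\alpha+\beta R^{n-1}\big). \tag{23}
$$

Next we check compactness. On $\{\Sigma\ge S(t_0)\}$ we have $H_s^2\le{\rm const}\,(1+f)$, and therefore $U\le{\rm const}\,(1+f^2)$. Since $q>2$ and $A\le1$, equation (21) then bounds $f$, $U$ and $\phi$. If $f$ is also bounded away from zero, the bound on $U$ keeps $A$ away from zero. Theorem 1 thus applies to every solution with $\inf f>0$.

Suppose instead that $f\to0$ along a sequence of times. Then (21) gives

$$
\liminf U\ \ge\ U_0\equiv\min_{A(\phi)\ge0}\big(V+u\alpha^qA\big)>0 .
$$

Along this sequence $H_s-U/(3\mu)\to0$, so $\limsup\Sigma\le9\mu^4/U_0^3$. By (10), this is impossible if $S(t_0)>9\mu^4/U_0^3$.

Finally, $\Delta=\gamma-2\xi g_R(1+2\gamma)$. We have $12\xi g/R\le\theta_\phi=\gamma(3-\gamma)$, and $(3-\gamma)(1+2\gamma)\le45/8$ for $\gamma\le3/4$. Hence

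$$
\Delta\ \ge\ \gamma\Big(1-\frac{15}{16}\,\frac{Rg_R}{g}\Big).
$$

So $\Delta>0$ whenever $Rg_R/g<16/15$, and in particular when the $R^n$ term is a small correction at the de Sitter point.

**Theorem 3.** *The model (20) has a unique de Sitter point, given by $\phi=0$ and (22). Every solution for which $\inf F_R>0$ and $W$ does not reach zero exists for all future time and converges to this point. The condition on $F_R$ holds whenever $S(t_0)>9\mu^4/U_0^3$, and the condition on $W$ holds whenever $k=C=0$.*

*For almost every such solution the crossing is recurrent if the numbers (23) satisfy (19). The converse holds provided that $\Delta\ne0$ in the range $\theta_\phi\le27/16$, which is automatic when $Rg_R/g<16/15$.*

By (23), the first inequality in (19) always holds for $n\le41/25$. For $\eta\ge4$, the second reads

$$
\xi\big(\alpha+\beta R^{n-1}\big)>\tfrac{9}{64}.
$$

For example, take $\alpha=1$ with the values $n=1.4$ and $\xi=0.166$ used in [8]. For every allowed $\eta,\beta,\lambda,\sigma$, almost every solution covered by Theorem 3 crosses the phantom divide infinitely often. This includes $\eta=4$ with small $\beta$, where $\theta_\phi<9/4$ and $\phi$ itself does not oscillate.

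All the proofs also apply to four-dimensional $F(R,\phi)$ gravity, where $\mu=0$. There $W$ drops out of the equations, $h=P/(2f)$ is positive by (3), and $\Sigma=3f^2/U$ tends to zero as $f\to0$. Theorem 3 then holds for all initial data in $\Omega$ with $H>0$.

We have restricted attention to the normal branch because the self-accelerating branch of the DGP model has a ghost [17]. Our stability statements concern homogeneous solutions only, and we have not analysed inhomogeneous perturbations.

## 5 Summary and Conclusions

The homogeneous dynamics of an $F(R,\phi)$ brane on the normal DGP branch obeys an exact second law. The entropy confines the fields to superlevel sets of one explicit function $\Sigma$, whose critical points are the de Sitter solutions. This gives late-time acceleration without an ansatz and without assuming small initial data.

At a stable, nondegenerate de Sitter point, Theorem 2 decides whether almost every solution crosses the phantom divide forever. The threshold is $m^2=9H^2/4$ for fields that affect the expansion at linear order, and $m^2=27H^2/16$ for a field that first affects it at second order. For the $R^n$ models with a quartic or steeper potential, the second threshold becomes $\xi(\alpha+\beta R^{n-1})=9/64$.

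The results do not cover closed universes, negative bulk mass, or $F$ linear in $R$. They also do not fix the redshift of the first crossing, so a comparison with observations would need a separate study.
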